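\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\lsim}{\preccurlyeq}
\newcommand{\gsim}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{The Minimax Rate of Modal Clustering: Tubes and Passes}
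\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The modal clusters of a density $f$ on $\R^d$ are the basins of attraction of its
modes under the ODE $\dot u=\nabla f(u)$. We study how well they can be estimated from
an independent sample when $d\geq2$ and $f$ is a $\beta$-smooth Morse--Smale density,
$\beta>5/2$. The loss is the probability mass of the misclassified points.

Earlier bounds for this loss are of the order of the error in estimating $\nabla f$.
We show that the clusters can be estimated polynomially faster, at the rate
\[
 \max\Big(n^{-\frac{\beta-1}{2\beta+d-1}},\ n^{-\frac{\beta-1+\kappa}{2\beta+d}}\Big),
\]
where $\kappa>0$ bounds from below a ratio of Hessian eigenvalues at the saddle points
between clusters. We prove matching lower bounds for every $d$ and $\kappa$. The bounds
agree up to constants, except at the one value of $\kappa$ at which the two terms
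coincide, where they agree in the exponent. The estimator does not need to know
$\kappa$. Its analysis reduces clustering to the estimation of the increment maps of
short trajectories.
\end{abstract}
\textbf{Keywords:} Modal Clustering, Gradient Flow, Minimax Optimal, Rate of Convergence
\tableofcontents

\section{Introduction}

A natural way to group data is to let every point climb the underlying density and to
put two points together if they arrive at the same peak. This is called \emph{modal
clustering}. It goes back to \cite{FH75} and is the target of the mean shift algorithm
\cite{CM02}. In formulas, we observe
\[
 X_1,X_2,\dots\overset{\text{iid}}{\sim}f
 \qquad\text{and assign $x$ to }\lim_{t\to\infty}u(t),\quad
 \text{where }\dot u(t)=\nabla f(u(t)),\ u(0)=x .
\]
The clusters are a population quantity, so one can ask for the best rate at which they
can be estimated. Following Chac\'on \cite{Cha15}, we measure the error by the
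probability mass that is put into a wrong cluster.

For $d=1$, the cluster boundaries are the local minima of $f$, and the asymptotics of
this loss are derived in \cite{CCM20}. For $d\geq2$, the boundaries are stable manifolds
of saddle points. They depend on $f$ nonlocally and through trajectories of infinite
duration. Convergence of estimated gradient lines is shown in \cite{AMP16}, and
\cite{ACSW15} bounds the clustering risk in terms of the mass outside the cluster cores.
The closest earlier result is due to Chen, Genovese, and Wasserman \cite{CGW17}. For
Morse--Smale densities with an additional condition on the Hessian along the boundaries,
they bound the clustering error by the sup-norm error of the estimated gradient. With
three derivatives, this gives $(\log n/n)^{2/(d+6)}$. With $\beta$ derivatives, a bound
of this kind cannot be better than
\begin{equation}\label{eq:old}
 n^{-\frac{\beta-1}{2\beta+d}},
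\end{equation}
which is also the minimax rate for locating a mode \cite{Tsy90}. We are not aware of a
minimax lower bound for modal clustering in dimension $d\geq2$.

We show that \eqref{eq:old} is not the right order. The minimax rate is
\begin{equation}\label{eq:rate}
 \psi_n(\kappa):=\max\Big(n^{-a},\ n^{-\frac{\beta-1+\kappa}{2\beta+d}}\Big),
 \qquad a:=\frac{\beta-1}{2\beta+d-1},
\end{equation}
where $\kappa$ compares the upward and the downward curvature of $f$ at the mountain
passes between clusters. The first term comes from perturbations of $f$ in thin
\emph{tubes} along the boundaries. The second comes from perturbations next to a
\emph{pass} and dominates if $\kappa<a$.

\subsection{Contributions}

\textbf{Reduction to increment maps.}
We use an idea from Sch\"otz's work on nonparametric ODE estimation \cite{Sch24}. In his
Stubble model, the primary objects of estimation are the increment maps of short
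trajectories started all over the domain, and a black box theorem turns any estimator of
them into a result on the dynamics. In his Snake model, data are pooled along a
trajectory. We prove a black box theorem that bounds the clustering loss by the error of
the increment maps (Theorem~\ref{thm:black}). This improves on \eqref{eq:old} because an
increment pools all observations in a tube around a short trajectory, so it can be
estimated better than $\nabla f$.

The gain from integrating along a curve is known for a single trajectory and a finite
time horizon. It was found by Koltchinskii, Sakhanenko, and Cai \cite{KSC07}; see
\cite{AQ26} for inference on gradient lines of a density. The gain vanishes where the
flow is slow, and every trajectory in a cluster boundary slows down to a halt. The main
work is to quantify the effect of these slow regions (Proposition~\ref{prp:sens}).

\textbf{An estimator.}
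We follow the flow of a kernel estimator of $\nabla f$ whose bandwidth depends on the
estimated speed $|\nabla f|$. It attains \eqref{eq:rate} for all $\kappa\neq a$
simultaneously (Corollary~\ref{cor:upper}). The additional condition of \cite{CGW17} is
not needed. For $\beta=3$, the exponent $2/(d+6)$ improves to
$\min(2/(d+5),(2+\kappa)/(d+6))$.

\textbf{Lower bounds.}
We prove a lower bound in every neighborhood of every smooth Morse--Smale density with a
pass between two clusters (Theorem~\ref{thm:lower}). It shows that \eqref{eq:rate} is
optimal for every $d\geq2$ and $\kappa\neq a$ (Corollary~\ref{cor:minimax}). For
$\kappa=a$, we obtain the exponent but not the logarithmic factor. Outside this critical
case, the bounds also give the local minimax rate at each such density if $d=2$, and
under one more transversality condition if $d\geq3$ (Proposition~\ref{prp:ext}).

\subsection{Overview}
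Section~\ref{sec:prelim} recalls facts on gradient flows and describes the model.
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and the lower bound.
Section~\ref{sec:ext} gives extensions and lists the cases that remain open. The
deterministic estimates on flows are proven in appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gradient Flows}\label{ssec:flows}

\begin{notation}\mbox{}
\begin{enumerate}
\item We write $|\cdot|$ for the Euclidean and the operator norm, $B(x,r)$ for the open
ball, $\vol$ for Lebesgue measure, and $\pi_E$ for the orthogonal projection onto a
subspace $E$.
\item For a vector field $V$, let $U(V,x,\cdot)$ solve $\dot u=V(u)$, $u(0)=x$. If $V$
is clear, we write $\ph_tx:=U(V,x,t)$. The \emph{increment} is
$\Upsilon(V,t,x):=U(V,x,t)-x$.
\item We write $A\lsim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lsim A$. Constants
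$c,C>0$ may change between occurrences and depend only on quantities declared fixed.
Statements involving $n$ are meant for $n$ large enough.
\end{enumerate}
\end{notation}

Let $\Omega\subset\R^d$ be the closure of a bounded open set with $C^1$ boundary. Let
$f$ be a $C^2$ function with bounded Hessian such that $\nabla f$ points strictly inward
on $\partial\Omega$. For example, $\Omega$ can be a compact upper level set of $f$ at a
regular value. Assume that the critical points $q\in\Omega$ are nondegenerate. Then
they are finite in number, and every trajectory of $\nabla f$ started in $\Omega$ stays
there and converges to one of them.

Let $\lambda_1(q)\geq\dots\geq\lambda_d(q)$ be the eigenvalues of $D^2f(q)$. Let $E_q^+$
and $E_q^-$ be spanned by the eigenvectors with positive and negative eigenvalues. We
call $q$ a \emph{mode}, a \emph{pass}, or a \emph{junction} if $\dim E_q^+$ is $0$, $1$,
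or at least $2$. The stable manifold $W^s(q)$ and the unstable manifold $W^u(q)$ consist
of the points whose trajectory converges to $q$ as $t\to\infty$ and $t\to-\infty$,
respectively. We use two standard facts, see \cite[Chapter 2]{PM82}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Stable manifold theorem.} $W^s(q)$ and $W^u(q)$ are immersed $C^1$
manifolds, smooth if $f$ is, and tangent at $q$ to $E_q^-$ and $E_q^+$. Moreover,
$T_yW^u(q)=\{w: D\ph_{-t}(y)w\to0\text{ as }t\to\infty\}$.
\item\label{F2} \emph{Inclination lemma.} If $y\in W^s(q)$ and
$E\oplus T_yW^s(q)=\R^d$, then $D\ph_t(y)E\to E_q^+$ as $t\to\infty$.
\end{enumerate}
The function $f$ is \emph{Morse--Smale} on $\Omega$ if, in addition,
$T_yW^u(q)+T_yW^s(q')=\R^d$ for all critical points $q,q'\in\Omega$ and all
$y\in W^u(q)\cap W^s(q')$.

For a pass $s$, the set $W^u(s)\setminus\{s\}$ consists of two trajectories, its
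\emph{branches}. If $f$ is Morse--Smale, both converge to modes, since a stable manifold
that contains a branch and is transversal to it has dimension $d$.

\begin{definition}
A pass is \emph{separating} if its branches converge to two different modes. With minima
over the separating passes in $\Omega$, set
\[
 \kappa(f):=\min_s\frac{\lambda_1(s)}{|\lambda_d(s)|},\qquad
 \bar\kappa(f):=\min_s\frac{\lambda_1(s)}{|\lambda_2(s)|}.
\]
\end{definition}
We have $\kappa(f)\leq\bar\kappa(f)$, with equality if $d=2$.

\subsection{Formal Description of the Model}\label{ssec:model}

Let $d\geq2$, $\beta>5/2$, and $L>0$. Let $\Sigma(\beta,L)$ be the set of probability
densities on $\R^d$ whose derivatives of order $0,\dots,\ell:=\lceil\beta\rceil-1$ are
bounded by $L$ and whose $\ell$-th derivative is $(\beta-\ell)$-H\"older with constant
$L$. Let $f_0\in\Sigma(\beta,L)$ be Morse--Smale on $\Omega$. Norms of vector fields are
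taken on a fixed closed ball that contains the $(L+1)$-neighborhood of $\Omega$. For
$\kappa>0$ and small $\rho>0$, set
\[
 \mc F(\rho,\kappa):=\big\{f\in\Sigma(\beta,L):
 \|\nabla f-\nabla f_0\|_{C^1}\leq\rho,\ \kappa(f)\geq\kappa\big\}.
\]
We observe independent $X_1,\dots,X_{2n}$ with unknown density $f\in\mc F(\rho,\kappa)$.
The \emph{cluster} of a mode $m$ is $B_m:=\Omega\cap W^s(m)$. A \emph{clustering} is a
measurable map $\hat c\colon\Omega\to\N_0$, and
\[
 \loss(\hat c,f):=\inf_\iota\sum_m\int_{B_m}\ind\{\hat c(x)\neq\iota(m)\}f(x)\,dx,
\]
where $\iota$ runs over the injective maps from the modes to $\N_0$. We regard
$d,\beta,L,\Omega,f_0,\rho,\kappa$ as fixed.

\section{The Upper Bound and Estimation of the Increment Map}\label{sec:upper}

A trajectory of unit duration started at $y$ has length of order $|\nabla f(y)|$. We
choose the bandwidth that balances bias and variance for a tube of this length.

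\begin{notation}
Set $b:=1/(2\beta+d-1)$, $h_0:=n^{-1/(2\beta+d)}$, $h_1:=n^{-b}$, and
\[
 r_f(y):=h_0+|\nabla f(y)|,\qquad h(y):=(nr_f(y))^{-b},\qquad
 \eps(y):=h(y)^{\beta-1}=(nr_f(y))^{-a}.
\]
\end{notation}
Then $h_1\lsim h(y)\leq h_0\leq r_f(y)$. The functions $r_f,h,\eps$ vary by at most a
constant factor on balls of radius $h_0$ and along trajectories of $\nabla f$ of unit
duration. Note that $a<1/2$.

\subsection{Estimator}\label{ssec:esti}

Fix a smooth kernel $K$ with support in $B(0,1)$, $\int K=1$, and vanishing moments of
order $1,\dots,\ell$. From the second half of the sample, compute
\[
 \tilde f(y):=\frac1{nh_0^d}\sum_{i=n+1}^{2n}K\Big(\frac{y-X_i}{h_0}\Big),\qquad
 \tilde r:=\big(h_0^2+|\nabla\tilde f|^2\big)^{1/2},\qquad \tilde h:=(n\tilde r)^{-b}.
\]
From the first half, compute the vector field
\begin{equation}\label{eq:esti}
 \hat V(y):=\frac1n\sum_{i=1}^nK_y(X_i),\qquad
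 K_y(x):=\tilde h(y)^{-d-1}(\nabla K)\Big(\frac{y-x}{\tilde h(y)}\Big).
\end{equation}
A $C^1$ field $\hat V$ \emph{induces} a clustering $\hat c$ as follows. Enumerate its
zeros at which all eigenvalues of $D\hat V$ have negative real part. Set $\hat c(x):=j$
if $U(\hat V,x,t)$ converges to the $j$-th of them, and $\hat c(x):=0$ if it converges
to none.

\subsection{Result}

The first result holds for an arbitrary estimator $\hat V$ with values in the $C^1$
vector fields. Denote the error of its increments by
\[
 \mc E(y):=\sup_{t\in[0,1]}|\Upsilon(\hat V,t,y)-\Upsilon(\nabla f,t,y)| .
\]

\begin{assumption}
There are fixed $\eta\in(0,1/2]$, $L_\eta$, and $(C_p)_{p\geq1}$ such that, for each
$f\in\mc F(\rho,\kappa)$, some event $\mc G$ with $\Pr_f(\mc G^c)\lsim1/n$ has the
following properties.
\begin{itemize}
\item \textsc{Regular}: On $\mc G$, we have $\|\hat V-\nabla f\|_\infty\leq h_1$ and
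$\|D\hat V-D^2f\|_\infty\leq1/\log n$, and $D\hat V$ is $\eta$-H\"older with constant
$L_\eta$.
\item \textsc{Increment}: For all $y\in\Omega$ and $p\geq1$,
\[
 \E_f\Big[\ind_{\mc G}\sup_{z\in\Omega\cap B(y,h(y))}\mc E(z)^p\Big]^{1/p}
 \leq C_p\,\eps(y).
\]
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:black}
Use the model of section~\ref{ssec:model} with $\rho$ small enough. Assume
\textsc{Regular} and \textsc{Increment}, and let $\hat c$ be induced by $\hat V$. If
$\kappa\neq a$, then
\[
 \sup_{f\in\mc F(\rho,\kappa)}\E_f[\loss(\hat c,f)]\lsim\psi_n(\kappa).
\]
If $\kappa=a$, the left-hand side is at most $n^{-a+o(1)}$.
\end{theorem}

\begin{corollary}\label{cor:upper}
The estimator \eqref{eq:esti} fulfills \textsc{Regular} and \textsc{Increment}. Hence,
its clustering satisfies the bounds of Theorem~\ref{thm:black}.
\end{corollary}

\begin{remark}
The estimator depends on $\beta$, but not on $f_0$, $\rho$, $\kappa$, $L$, or the number
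of clusters.
\end{remark}

\subsection{Proof}

Let $\mc V$ be the set of fields $V$ with $\|V-\nabla f_0\|_{C^1}\leq\rho_0$ whose
derivative is $\eta$-H\"older with constant $L_\eta$. The small number $\rho_0$ is chosen
in appendix~\ref{app}. We enlarge $L_\eta$ if necessary and take $\rho\leq\rho_0/2$, so
that $\nabla f\in\mc V$. The zeros of $V\in\mc V$ in $\Omega$ are points $q_V$ close to
the critical points $q$ of $f_0$. For a mode $m$ of $f_0$, let $B_m(V)\subset\Omega$ be
the basin of $m_V$. For a pass $s$, let $\lambda_V(s)$ be the positive eigenvalue of
$DV(s_V)$, and let $-\mu_V(s)$ be the smallest eigenvalue of its symmetric part. Set
\[
 \gamma_V:=\min\Big(\frac12,\ \min_{s\text{ separating}}\frac{\lambda_V(s)}{\mu_V(s)}\Big).
\]

Let $\mc K_m$ be the union of $\{m\}$ and the manifolds $W^u(s)$ of those passes of $f_0$
whose branches both converge to $m$. These sets are compact and disjoint. Fix smooth
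functions $\chi_m\colon\R^d\to[0,1]$ that equal $1$ near $\mc K_m$ and vanish near all
other $\mc K_{m'}$ and near all critical points in $\Omega\setminus\mc K_m$. For
$V\in\mc V$ with flow $\ph$ and for $T\in\N$, define the \emph{sensitivity measure}
\begin{equation}\label{eq:omega}
 \omega_{V,T}(G):=\sum_m\sum_{i=0}^{T-1}\int_\Omega|\xi_{m,x}(i)|\,\ind_G(\ph_ix)\,dx,
 \qquad \xi_{m,x}(t):=D\ph_{T-t}(\ph_tx)^\top\nabla\chi_m(\ph_Tx).
\end{equation}
It describes how much volume changes its cluster when the increments are perturbed on
$G$. The next result, proven in appendix~\ref{app:sens}, says that slow regions carry
little sensitivity, and that most of it is spread out near a hypersurface that does not
depend on $V$.

\begin{proposition}\label{prp:sens}
For $V\in\mc V$, the sets $B_m(V)$ cover $\Omega$ up to a null set. The following bounds
hold with $o(1)\to0$ as $T\to\infty$, uniformly in $V$.
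\begin{enumerate}
\item\label{sens:slow} For all $r>0$, $\omega_{V,T}(\{|V|\leq r\})\leq Cr^{\gamma_V}+o(1)$.
\item\label{sens:spread} Let $\nabla f\in\mc V$, $h\in(0,1/2)$, and $k\in\N$. There is a
set $\mc Q_k$ of at most $e^{Ck}h^{1-d}$ cubes of the grid $h\mathbb Z^d$, depending only
on $f,h,k$, with the following property. If $\|V-\nabla f\|_\infty\leq h$, then every set
$\mc Q$ of grid cubes fulfills
\[
 \omega_{V,T}\Big(\bigcup\mc Q\Big)\leq Ce^{-ck}+e^{Ck}h^{d-1}\#(\mc Q\cap\mc Q_k)+o(1).
\]
\end{enumerate}
\end{proposition}

On $\mc G$, set $Z:=\hat V-\nabla f$ and $V_\theta:=\nabla f+\theta Z\in\mc V$ for
$\theta\in[0,1]$. For a function $F\geq0$, write
\[
 \langle F\rangle:=\limsup_{T\to\infty}\sup_{\theta\in[0,1]}\int F\,d\omega_{V_\theta,T}.
\]

\begin{lemma}\label{lmm:interpol}
On $\mc G$, we have $\loss(\hat c,f)\lsim\langle\mc E\rangle$. Furthermore, for
$y\in\Omega$,
\begin{equation}\label{eq:incr}
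 \mc E(y)\asymp\sup_{t\in[0,1]}\Big|\int_0^tZ(U(\nabla f,y,u))\,du\Big|.
\end{equation}
\end{lemma}
\begin{proof}
Let $u_\theta:=U(V_\theta,y,\cdot)$ and
$I_\theta(y):=\sup_{t\leq1}|\int_0^tZ(u_\theta)|$. We have
\[
 u_\theta(t)-u_0(t)=\int_0^t\big(V_\theta(u_\theta)-V_\theta(u_0)\big)
 +\theta\int_0^tZ(u_0).
\]
Gr\"onwall's inequality gives $\sup_{t\leq1}|u_\theta-u_0|\lsim I_0(y)$. The same
identity with $\theta=1$ gives $I_0(y)\lsim\mc E(y)$. This proves \eqref{eq:incr}. As $Z$
is Lipschitz, it also follows that $I_\theta\lsim\mc E$.

Let $\ph$ and $\xi_{m,x}$ belong to $V_\theta$. By variation of constants,
\[
 \frac{\partial}{\partial\theta}\chi_m(U(V_\theta,x,T))
 =\int_0^T\xi_{m,x}(t)\cdot Z(\ph_tx)\,dt .
\]
This is a finite-time form of Melnikov's integral \cite{Mel63}. Since
$\dot\xi_{m,x}=-DV_\theta^\top\xi_{m,x}$, both $\xi_{m,x}$ and its derivative are
$\lsim|\xi_{m,x}(i)|$ on $[i,i+1]$. Integration by parts therefore bounds the integral
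over $[i,i+1]$ by $C|\xi_{m,x}(i)|I_\theta(\ph_ix)$. Hence,
\[
 \sum_m\int_\Omega\big|\chi_m(U(\hat V,x,T))-\chi_m(U(\nabla f,x,T))\big|\,dx
 \lsim\sup_\theta\int\mc E\,d\omega_{V_\theta,T}.
\]
As $T\to\infty$, the left-hand side tends to
$\sum_m\vol(B_m(\hat V)\triangle B_m(\nabla f))\geq\loss(\hat c,f)/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
The event $\mc G^c$ contributes $\lsim1/n$, so we work on $\mc G$. The separating passes
of $f$ correspond to those of $f_0$ by Lemma~\ref{lmm:global}. The zeros of $V_\theta$
are within $Ch_1$ of those of $\nabla f$. Thus, \textsc{Regular} implies
$\gamma_{V_\theta}\geq\gamma-C/\log n$ with $\gamma:=\min(\kappa,1/2)$. Moreover,
$|V_\theta|\leq r_f$. Let $r$ run over the numbers $2^lh_0$, $l\in\N_0$, for which
$\Omega_r:=\{y\in\Omega:r/2<r_f(y)\leq r\}$ is not empty. Since $r^{-C/\log n}\lsim1$,
Proposition~\ref{prp:sens}~\ref{sens:slow} gives
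\begin{equation}\label{eq:shell}
 \langle\ind_{\Omega_r}\rangle\lsim r^\gamma .
\end{equation}

\textbf{Case $\kappa\leq a$.} The set $\Omega_r$ lies within distance $Cr$ of the
critical points. As $r(nr)^b=(r/h_0)^{1+b}$, it is covered by $C(r/h_0)^{2d}$ balls
$B(y,h(y))$ with $y\in\Omega_r$. By \textsc{Increment} and \eqref{eq:shell}, for every
fixed $p$,
\[
 \E_f[\ind_{\mc G}\langle\mc E\rangle]
 \lsim\sum_rr^\kappa(nr)^{-a}(r/h_0)^{2d/p}
 =h_0^{\beta-1+\kappa}\sum_r(r/h_0)^{\kappa-a+2d/p}.
\]
If $\kappa<a$, the last sum is bounded for large $p$. If $\kappa=a$, it is
$\lsim h_0^{-2d/p}$, and $p$ is arbitrary.

\textbf{Case $\kappa>a$.} Fix conjugate exponents $p,p'\in(1,\infty)$ with $ap'<\gamma$.
By \eqref{eq:shell}, $\langle\eps^{p'}\rangle\lsim n^{-ap'}$. H\"older's inequality yields
\[
 \langle\mc E\rangle\lsim n^{-a}\langle(\mc E/\eps)^p\rangle^{1/p}.
\]
For a grid cube $Q$ of side $h_1$, set $e_Q:=\ind_{\mc G}\sup_{Q\cap\Omega}\mc E/\eps$.
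By \textsc{Increment}, $\E_f[e_Q^M]\lsim1$ for every fixed $M$. Choose integers
$k_l\lsim l+1$ with $e^{-ck_l}\leq2^{-l(p+1)}$. We apply
Proposition~\ref{prp:sens}~\ref{sens:spread} with $k=k_l$ to the sets $\{Q:e_Q>2^l\}$,
of which only finitely many are nonempty. This gives
\[
 \langle(\mc E/\eps)^p\rangle\lsim1+\sum_{l\geq0}2^{lp}
 \Big(e^{-ck_l}+e^{Ck_l}h_1^{d-1}\#\{Q\in\mc Q_{k_l}:e_Q>2^l\}\Big).
\]
The sets $\mc Q_{k_l}$ are deterministic. By Markov's inequality, the right-hand side has
expectation $\lsim1+\sum_l2^{lp}e^{2Ck_l}2^{-lM}$, which is finite for large $M$.
Lemma~\ref{lmm:interpol} finishes the proof in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
For a bounded function $F$, let $\mathbb G F$ be the centered empirical mean of $F$ over
$n$ observations. Bernstein's inequality implies, for fixed $p$,
\begin{equation}\label{eq:bern}
 \E_f[|\mathbb GF|^p]^{1/p}\lsim\big(\|F\|_\infty\|F\|_{L^1}/n\big)^{1/2}+\|F\|_\infty/n .
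\end{equation}
Consider functions $F_y$ that are bounded by $Ch^{-d-j}$, are supported in $B(y,Ch)$, and
have a Lipschitz constant in $y$ that is polynomial in $n$. Here $h\gsim h_1$ may depend
on $y$. Bernstein's inequality and a union bound over a grid of polynomial size show
that, with probability $1-C/n$, for all $y$ in a fixed ball,
\begin{equation}\label{eq:sup}
 |\mathbb GF_y|\lsim\big(\log(n)/(nh^{d+2j})\big)^{1/2}.
\end{equation}

\textbf{Pilot.} By \eqref{eq:sup} with $j=1,2,3$ and a Taylor expansion of $f$, with
probability $1-C/n$ we have $|\nabla\tilde f-\nabla f|\leq h_0$, $|D^2\tilde f|\lsim1$,
and $|D^3\tilde f|\lsim h_0^{-1}$. We condition on such a pilot. Then
$\tilde r\asymp r_f$, $\tilde h\asymp h$, $|\nabla\tilde h|\lsim1$, and
$|D^2\tilde h|\lsim h^{-1}$. Hence,
\begin{equation}\label{eq:kernel}
 |D_y^jK_y(x)|\lsim h(y)^{-d-1-j}\,\ind\{|x-y|\leq Ch(y)\},\qquad j=0,1,2.
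\end{equation}

\textbf{Bias.} For polynomials $P$ of degree at most $\ell$, we have
$\int K_yP=\nabla P(y)$ identically in $y$. Take for $P$ the Taylor polynomial of $f$ at
the point of evaluation. By \eqref{eq:kernel}, the bias of $\hat V(y)$ is
$\lsim\eps(y)$, and the bias of $D\hat V(y)$ is $\lsim h(y)^{\beta-2}$.

\textbf{Regular.} Together with \eqref{eq:sup}, with probability $1-C/n$,
\[
 \|Z\|_\infty\lsim h_0^{\beta-1}+h_1^{\beta-3/2}\sqrt{\log n},\qquad
 \|DZ\|_\infty\lsim h_0^{\beta-2}+h_1^{\beta-5/2}\sqrt{\log n}.
\]
As $\beta>5/2$, these bounds are at most $h_1$ and $n^{-c}$. Also,
$\|D^2\hat V\|_\infty\lsim h_1^{-d-3}\leq n$. Use the last bound for $|y-y'|\leq n^{-2}$,
and otherwise use $\|DZ\|_\infty\leq n^{-c}$ and the H\"older continuity of $D^2f$. This
gives $|D\hat V(y)-D\hat V(y')|\lsim|y-y'|^\eta$ with $\eta:=\min(1,c)/2$.

\textbf{Increment.} Fix $y\in\Omega$, and write $h,r,\eps$ for $h(y),r_f(y),\eps(y)$.
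Let $\ph$ be the flow of $\nabla f$ and $z\in B(y,h)$. We claim that, for all $x$,
\begin{equation}\label{eq:occ}
 \int_0^1\ind\{|\ph_uz-x|\leq Ch\}\,du\lsim h/r .
\end{equation}
If $|\nabla f(z)|\leq h_0$, then $h\asymp r$ and this is trivial. Otherwise, the velocity
$v(u)=\nabla f(\ph_uz)$ fulfills $|v|\asymp r$ and $|\dot v|\leq L|v|$. On time intervals
of a small fixed length, the trajectory therefore advances in one fixed direction with
speed $\gsim r$. This proves \eqref{eq:occ}.

By \eqref{eq:incr} and the bias bound, it remains to control
$N(z,t):=\mathbb G\int_0^tK_{\ph_uz}\,du$. For $t<t'$ and $F:=\int_t^{t'}K_{\ph_uz}\,du$,
the bounds \eqref{eq:kernel} and \eqref{eq:occ} give
\[
 \|F\|_{L^1}\lsim h^{-1}(t'-t),\qquad\|F\|_\infty\lsim h^{-d-1}\min(t'-t,\ h/r).
\]
For $F:=\int_0^t(K_{\ph_uz}-K_{\ph_uz'})\,du$, the same bounds hold with $t'-t$ replaced
by $1$ and an extra factor $|z-z'|/h$. Since $(nrh^{d+1})^{-1}=\eps^2$, \eqref{eq:bern}
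yields
\[
 \E_f[|N(z,t)-N(z',t')|^p]^{1/p}\lsim\eps\,\big(|z-z'|/h+|t-t'|^{1/2}\big).
\]
As $N(z,0)=0$, Kolmogorov's continuity theorem in the variables $(z/h,t)$ gives
$\E_f[\sup|N|^p]^{1/p}\lsim\eps$ for $p>2(d+1)$, and hence for all $p$.
\end{proof}

\section{The Lower Bound and Perturbation of the Boundary}\label{sec:lower}

\subsection{Result}

Let $\mc F_0(\rho)$ be the set of $f\in\Sigma(\beta,L)$ with
$\|\nabla f-\nabla f_0\|_{C^1}\leq\rho$ that have the same separating passes as $f_0$,
with the same Hessians. It is a subset of $\mc F(\rho,\kappa(f_0))$.

\begin{theorem}\label{thm:lower}
Use the model of section~\ref{ssec:model}. Assume that $f_0$ is infinitely
differentiable, belongs to $\Sigma(\beta,L')$ for some $L'<L$, and has a separating pass.
Then, for every small $\rho>0$,
\[
 \inf_{\hat c}\sup_{f\in\mc F_0(\rho)}\E_f[\loss(\hat c,f)]\gsim\psi_n(\bar\kappa(f_0)).
\]
\end{theorem}

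Comparing this with Corollary~\ref{cor:upper} gives the minimax rate.

\begin{corollary}\label{cor:minimax}
Use the assumptions of Theorem~\ref{thm:lower} and set $\kappa:=\kappa(f_0)$. Assume
$\kappa>a$ or $\kappa=\bar\kappa(f_0)$; the latter always holds for $d=2$. If
$\kappa\neq a$, then
\[
 \inf_{\hat c}\sup_{f\in\mc F(\rho,\kappa)}\E_f[\loss(\hat c,f)]\asymp\psi_n(\kappa).
\]
If $\kappa=a$, the left-hand side is $n^{-a+o(1)}$.
\end{corollary}

\begin{remark}
Every $\kappa>0$ occurs in every dimension. Let $f_0$ be the equal mixture of the normal
laws $\mc N(\pm\nu e_1,I_d)$ with $\nu>1$, and let $\Omega$ be a centered ball of radius
larger than $\nu$. Then $\nabla f_0(x)=f_0(x)(\nu\tanh(\nu x_1)e_1-x)$. There are two
modes and one pass, at which the Hessian is
$f_0(0)\operatorname{diag}(\nu^2-1,-1,\dots,-1)$. Thus, $f_0$ is Morse--Smale and
$\kappa(f_0)=\bar\kappa(f_0)=\nu^2-1$.
\end{remark}

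\subsection{Proof}

\textbf{Setup.} Let $s$ be a separating pass that attains $\bar\kappa:=\bar\kappa(f_0)$.
Set $\lambda:=\lambda_1(s)$ and $\mu:=|\lambda_2(s)|$. We use the balls $N_q$ of radius
$\delta$ around the critical points and the notion of a stay from
appendix~\ref{app:local}. For small $\delta$, $f_0$ is positive on $N_s$ and on the balls
of the modes. By \ref{F1}, the local stable manifold $W$ of $s$ is a smooth hypersurface.
The signed distance $\zeta$ to $W$ and the nearest point projection $\pi$ onto $W$ are
smooth on $N_s$. As $\nabla f_0$ is tangent to $W$, we have
$\nabla\zeta\cdot\nabla f_0=\Lambda\zeta$ with a smooth function $\Lambda>0$ and
$\Lambda(s)=\lambda$. Let $m_+$ and $m_-$ be the limits of the branches that leave $s$
into $\{\zeta>0\}$ and $\{\zeta<0\}$.

Fix a smooth $\Psi$ with support in $(-1,1)$ and $\Psi(u)=u$ for $|u|\leq1/2$. Fix a
smooth density $p_+$ with support in $N_{m_+}$. Below we choose $h$ and functions
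$G_1,\dots,G_M\geq0$ on $W$. They have disjoint supports close to $s$, vanish in a
neighborhood of $s$, and have derivatives of order $j$ bounded by $C_jh^{-j}$. For
$\tau\in\{0,1\}^M$, set
\[
 g_l:=c_0h^\beta\,\Psi(\zeta/h)\,G_l\circ\pi,\qquad
 f_\tau:=f_0+\sum_{l=1}^M\tau_l\Big(g_l-p_+\int g_l\Big).
\]
For a small fixed $c_0$ and $h\to0$, we have $f_\tau\in\Sigma(\beta,L)$ and
$f_\tau\to f_0$ in $C^2$. By Lemma~\ref{lmm:global}, $f_\tau\in\mc F_0(\rho)$. We denote
the modes of $f_\tau$ by the same symbols as those of $f_0$.

Since $\pi$ is constant along normals, the trajectories of $\nabla f_\tau$ fulfill
\begin{equation}\label{eq:zeta}
 \dot\zeta=\Lambda\zeta+c_0h^{\beta-1}\sum_l\tau_lG_l\circ\pi
 \qquad\text{in }N_s\cap\{|\zeta|\leq h/2\}.
\end{equation}
Fix $\delta_1$ so small that trajectories from $B(s,3\delta_1)$ begin with a long stay in
the sense of Lemma~\ref{lmm:global}. Suppose that $\zeta$ becomes positive during this
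stay. By \eqref{eq:zeta}, it remains positive and cannot tend to $0$. The trajectory then
leaves $N_s$ near the positive branch and converges to $m_+$. In the same way,
trajectories of $\nabla f_0$ from $B(s,3\delta_1)\cap\{\zeta<0\}$ converge to $m_-$.

\textbf{Reduction to testing.} Suppose that $\|g_l\|_{L^2}^2\lsim1/n$ for all $l$, and
that there are disjoint sets $\mc C_l\subset N_s$ such that
\begin{equation}\label{eq:flip}
 \text{under $f_\tau$, the points of $\mc C_l$ belong to $m_+$ if $\tau_l=1$ and to $m_-$
 if $\tau_l=0$.}
\end{equation}
We claim that the minimax risk is then $\gsim\sum_l\vol(\mc C_l)$.

Given $\hat c$, let $\check c(x)$ be a mode $m$ such that the label $\hat c(x)$ occupies
more than half of the volume of $N_m$, if there is one, and any mode otherwise. If
$\loss(\hat c,f_\tau)$ is below a fixed constant, this rule recovers the best $\iota$.
Hence, in all cases, the $f_\tau$-mass of the points that $\check c$ assigns to a wrong
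mode is $\lsim\loss(\hat c,f_\tau)$.

If $\tau$ and $\tau'$ differ in one coordinate, the $\chi^2$-divergence of $f_\tau$ and
$f_{\tau'}$ is $\lsim1/n$. Thus, the two error probabilities of any test between them sum
to at least $c$, see \cite[Theorem 2.2]{Tsy09}. For $x\in\mc C_l$, the value
$\check c(x)$ is a test for $\tau_l$. As in Assouad's lemma, averaging over $\tau$ and
integrating over $x$ proves the claim.

\textbf{Tubes.} Let $h:=h_1$. Fix $y_0\in W\setminus\{s\}$ close to $s$. Parametrize a
small piece of $W\cap\{f_0=f_0(y_0)\}$ as $y(w)$, with $w$ in a cube in $\R^{d-2}$. As
$f_0$ increases along its trajectories, $(t,w)\mapsto U(\nabla f_0,y(w),t)$, $t\geq-1$,
defines coordinates on a part of $W\cap B(s,\delta_1)$. Take $M\asymp h^{2-d}$ disjoint
subcubes of side $h$ with centers $w_l$, and set
\[
 G_l(t,w):=\alpha(t)\,\alpha_1((w-w_l)/h).
\]
Here $\alpha\geq0$ is smooth, nonzero, and supported in $(0,1)$. The function
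$\alpha_1\geq0$ is smooth, supported in $(-\frac12,\frac12)^{d-2}$, and equal to $1$ on
$[-\frac14,\frac14]^{d-2}$. For $d=2$, there is no variable $w$ and $M=1$. We have
$\|g_l\|_{L^2}^2\lsim h^{2\beta+d-1}=1/n$.

Let $\mc C_l$ consist of the $x$ with $-c_1h^{\beta-1}<\zeta(x)<0$ for which $\pi x$ has
coordinates $t\in(-1,0)$ and $|w-w_l|\leq h/8$. On a fixed time interval, the trajectory
of $x\in\mc C_l$ under any $f_\tau$ remains within $Ch^{\beta-1}=o(h)$ of the trajectory
of $\pi x$ under $f_0$. If $\tau_l=1$, it crosses the tube where $\alpha_1=1$, and
\eqref{eq:zeta} makes $\zeta$ positive by time $2$, provided that $c_1$ is small.

If $\tau_l=0$, the trajectory of $x$ under $f_0$ avoids the support of
$\sum_j\tau_jg_j$. On a fixed time interval, this follows from the closeness just noted.
At later times, $f_0$ is larger on the trajectory than anywhere on that support. So the
trajectory is unchanged until it enters $N_{m_-}$. This proves \eqref{eq:flip}. As
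$\sum_l\vol(\mc C_l)\asymp h_1^{\beta-1}$, the risk is $\gsim n^{-a}$.

\textbf{Pass.} Let $h:=h_0$, $M:=1$, and $G_1(y):=\alpha_2(|y-s|/h)$, where
$\alpha_2\geq0$ is smooth, supported in $(\frac12,3)$, and equal to $1$ on $[1,2]$. Then
$\|g_1\|_{L^2}^2\lsim h^{2\beta+d}=1/n$. Set
\[
 \mc C_1:=\{x:\delta_1<|x-s|<2\delta_1,\ -c_1h^{\beta-1+\bar\kappa}<\zeta(x)<0\}.
\]
Under $f_0$, these points belong to $m_-$. Follow $x\in\mc C_1$ under $f_1$. Let
$\varrho(t)$ be its distance to $s$, and set $t_*:=\mu^{-1}\log(1/h)+C_1$. Let $t_1$ be
the first time at which $\varrho=h$, $\varrho=3\delta_1$, or $t=t_*$. Suppose that
$\zeta\leq0$ on $[0,t_1]$.

By \eqref{eq:integrable}, $\int_0^{t_1}\varrho\lsim1$, so
$\exp(\int_0^t\Lambda)\asymp e^{\lambda t}$. By \eqref{eq:zeta},
$|\zeta(t)|\leq C|\zeta(0)|e^{\lambda t_*}\leq h^{\beta-1}$ if $c_1$ is small in terms of
$C_1$. The manifold $W$ is tangent to $E_s^-$, where the Hessian is at most $-\mu$, and
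$|\nabla g_1|\lsim h^{\beta-1}$. Thus,
\[
 \frac{d}{dt}\log\varrho\leq-\mu+C\varrho+Ch^{\beta-2}\qquad\text{on }[0,t_1].
\]
For small $\delta_1$ and large $C_1$, it follows that $\varrho$ decreases and
$\varrho(t_1)=h$. Where $\varrho\leq2h$, the speed is $\lsim h$. So the trajectory has
spent a time $\gsim1$ in $\{\frac54h\leq\varrho\leq\frac74h\}$, where $G_1\circ\pi=1$.
Integrating \eqref{eq:zeta},
\[
 \zeta(t_1)\exp\Big(-\int_0^{t_1}\Lambda\Big)
 \geq-c_1h^{\beta-1+\bar\kappa}+c\,c_0h^{\beta-1}e^{-\lambda t_*}>0
\]
for small $c_1$, a contradiction. Hence, $\zeta$ becomes positive and \eqref{eq:flip}
holds. The risk is $\gsim\vol(\mc C_1)\asymp h_0^{\beta-1+\bar\kappa}$, which is the
second term of $\psi_n(\bar\kappa)$. \qed

\section{Extensions}\label{sec:ext}

The estimator does not depend on $f_0$. By a finite cover, Corollary~\ref{cor:upper}
therefore holds uniformly over every set of Morse--Smale densities in $\Sigma(\beta,L)$
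with $\kappa(f)\geq\kappa$ that is compact in $C^2$.

For $d\geq3$, the upper bound at a given $f_0$ involves $\kappa(f_0)$ and the lower bound
involves $\bar\kappa(f_0)$. The difference stems from the exceptional trajectories that
approach a pass along its faster directions. Let $s$ be a pass with
$\lambda_2(s)>\lambda_3(s)$ and eigenvectors $e_1,\dots,e_d$. We use a third standard
fact, see \cite{HPS77} and \cite[Chapter 2]{SSTC98}.
\begin{enumerate}[label=(F3)]
\item\label{F3} There is an invariant $C^1$ manifold $W^{ss}(s)\subset W^s(s)$, tangent
at $s$ to $\operatorname{span}(e_3,\dots,e_d)$. All other trajectories in $W^s(s)$
approach $s$ tangentially to $e_2$. If $y\in W^{ss}(s)$ and
$E\oplus T_yW^{ss}(s)=\R^d$, then $D\ph_t(y)E\to\operatorname{span}(e_1,e_2)$.
\end{enumerate}
If Smale's transversality condition is extended to these manifolds, the lower bound is
attained.

\begin{proposition}\label{prp:ext}
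Let $d\geq3$. Assume that every separating pass $s$ of $f_0$ fulfills
$\lambda_2(s)>\lambda_3(s)$, and that $W^{ss}(s)$ is transversal to $W^u(q)$ for every
junction $q$. Then Theorem~\ref{thm:black} and Corollary~\ref{cor:upper} hold with
$\kappa(f)\geq\kappa$ replaced by $\bar\kappa(f)\geq\kappa$ in the definition of
$\mc F(\rho,\kappa)$. In particular, under the assumptions of Theorem~\ref{thm:lower} and
for $\kappa=\bar\kappa(f_0)\neq a$, the minimax risk over this class is
$\asymp\psi_n(\bar\kappa(f_0))$.
\end{proposition}
The proof is in appendix~\ref{app:ext}.

Some cases remain open. We have not determined the logarithmic factor at $\kappa=a$. At
densities that are covered neither by Corollary~\ref{cor:minimax} nor by
Proposition~\ref{prp:ext}, our local upper and lower bounds can differ. We do not treat
adaptation to $\beta$. Finally, the upper bound uses $\beta>5/2$ to make $\hat V$
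consistent in $C^1$, so the range $2<\beta\leq5/2$ needs another argument.

\appendix
\section{Flows Close to a Morse--Smale Gradient Flow}\label{app}

Critical points, their eigenvalues, and their invariant manifolds refer to $f_0$. The
flow of $V\in\mc V$ is $\ph$, and that of $\nabla f_0$ is $\ph^0$. We decrease $\rho_0$
finitely many times. All constants are uniform in $V\in\mc V$.

\subsection{Stays at Critical Points}\label{app:local}

Set $H_q:=D^2f_0(q)$, $g:=\min_{q,i}|\lambda_i(q)|$, and $\vartheta:=g/(16d)$. Let $N_q$
be the closed ball of radius $\delta$ around $q$. We take $\delta$ so small that these
balls are disjoint, lie in the interior of $\Omega$, avoid the supports of all
$\nabla\chi_m$, and $|D^2f_0-H_q|\leq\vartheta/2$ on $N_q$.

For small $\rho_0$, every $V\in\mc V$ points inward on $\partial\Omega$ and on
$\partial N_m$ for each mode $m$. It fulfills $|DV-H_q|\leq\vartheta$ on $N_q$ and has
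exactly one zero $q_V$ there, with $|q_V-q|\lsim\|V-\nabla f_0\|_\infty$. It has no other
zeros in $\Omega$. A \emph{stay} at $q$ is a maximal time interval in $[0,\infty)$ during
which a trajectory is in $N_q$. Write $w^\pm:=\pi_{E_q^\pm}w$, and let
$\mathsf C_q:=\{w:|w^-|\leq|w^+|\}$ be the unstable cone.

\begin{lemma}\label{lmm:cone}
Let $\dot w=(H_q+R(t))w+e(t)$ on $[t_0,t_1]$ with $|R|\leq\vartheta$. Then
$\Delta:=|w^+|-|w^-|$ fulfills $\dot\Delta\geq\frac g2|\Delta|-2|e|$ almost everywhere.
If $e=0$, then $\mathsf C_q$ is forward invariant, $|w^+|$ grows at an exponential rate of
at least $g/2$ inside it, and
\begin{equation}\label{eq:decay}
 |w(t)|\leq\sqrt2\big(e^{-g(t-t_0)/2}|w(t_0)|+e^{-g(t_1-t)/2}|w(t_1)|\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\frac d{dt}|w^+|\geq g|w^+|-\vartheta|w|-|e|$ and
$\frac d{dt}|w^-|\leq-g|w^-|+\vartheta|w|+|e|$. Subtracting gives the first claim and the
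invariance. For $e=0$, the same inequalities show that $|w^+|$ grows at rate $g/2$ inside
the cone and that $|w^-|$ decays at rate $g/2$ outside. This gives \eqref{eq:decay}.
\end{proof}

The lemma applies with $e=0$ to the difference of two trajectories in $N_q$ and to the
linearized equation. In particular, a trajectory with an infinite stay converges to
$q_V$, and every stay $I$ fulfills
\begin{equation}\label{eq:integrable}
 \int_I|\ph_tx-q_V|^\eta\,dt\lsim1 .
\end{equation}

\begin{lemma}\label{lmm:global}
There is $u_0>0$ such that the following holds. Call a stay \emph{long} if its length is
at least $u_0$.
\begin{enumerate}
\item\label{global:time} A trajectory in $\Omega$ spends a time $\lsim1$ outside the
balls $B(q,\delta/2)$, and boundedly many of its stays meet these balls.
\item\label{global:exit} After the end of a long stay at a pass $s$, a trajectory follows
a branch of $s$ and enters the ball of the corresponding mode within time $C$. If $s$ is
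not separating, it never meets the support of any $\nabla\chi_m$ afterwards.
\item If $V$ is a gradient, then $s_V$ is separating if and only if $s$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Outside the balls $B(q,\delta/2)$, we have $V\cdot\nabla f_0\geq c$. Let
$\delta'\ll\delta$. For small $\rho_0$, we have $V\cdot\nabla f_0>0$ outside the balls
$B(q,\delta')$. Consider a stay that meets $B(q,\delta')$. Between its first and last
visit there, it remains in $B(q,\delta/2)$ by \eqref{eq:decay}, and the net loss in $f_0$
is at most $C\delta'^2$. Unless it starts at time $0$, it has gained a fixed amount while
crossing from $\partial N_q$ to $B(q,\delta/2)$. For small $\delta'$, this gain is at
least twice the loss. As $f_0$ is bounded, the number of such stays and the time outside
the balls $B(q,\delta/2)$ are bounded. Each crossing takes a time $\gsim1$, which gives
the last claim.

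(ii) Take fields that converge to $\nabla f_0$ and finite stays whose lengths tend to
infinity. An accumulation point of their end points lies in $\partial N_s$, and its
backward trajectory under $\ph^0$ remains in $N_s$. By \eqref{eq:decay}, it lies on a
branch of $s$. The claim follows from continuous dependence on a bounded time interval,
because the balls of the modes are forward invariant and all $\chi_{m'}$ are constant
near each $\mc K_m$.

(iii) Until they leave $N_s$, the branches of $s_V$ lie in opposite halves of
$s_V+\mathsf C_s$. By (ii), they follow the two different branches of $s$.
\end{proof}

For a pass $s$, write $\lambda:=\lambda_V(s)$ and $\mu:=\mu_V(s)$. Let $G_s(u)$ be the
set of $z\in N_s$ with $\ph_tz\in N_s$ for all $0\leq t\leq u$.

\begin{lemma}\label{lmm:pass}
Let $z,z'\in G_s(u)$ and $t\in[0,u]$. Then $|D\ph_t(z)|\lsim e^{\lambda t}$ and
$|V(\ph_tz)|\gsim e^{-\mu t}|z-s_V|$. If $z-z'\in\mathsf C_s$, then
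$|z-z'|\lsim e^{-\lambda u}$. Hence, for all $y$ and $r$,
\begin{equation}\label{eq:slab}
 \vol(G_s(u)\cap B(y,r))\lsim r^{d-1}e^{-\lambda u}.
\end{equation}
\end{lemma}
\begin{proof}
Let $w(t)$ be $\ph_tz-\ph_tz'$ or a solution of the linearized equation. By
\eqref{eq:integrable} and the H\"older continuity of $DV$,
\begin{equation}\label{eq:summable}
 \dot w=(DV(s_V)+R(t))w\qquad\text{with}\qquad\int_0^u|R(t)|\,dt\lsim1 .
\end{equation}
Let $l$ be the unit left eigenvector of $DV(s_V)$ for $\lambda$. It is close to $E_s^+$,
so $|l\cdot w|\geq|w|/2$ on $\mathsf C_s$. If $w(0)\in\mathsf C_s$, we get
$\frac d{dt}\log|l\cdot w|=\lambda+O(|R|)$, and thus $|w(t)|\asymp e^{\lambda t}|w(0)|$.
This proves the third claim. It also proves the first, as $\mathsf C_s$ contains a basis.
For $w(t)=V(\ph_tz)$, we have $\frac d{dt}\log|w|\geq-\mu-|R|$ and
$|w(0)|\gsim|z-s_V|$. Finally, \eqref{eq:slab} follows by slicing along lines parallel to
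$E_s^+$.
\end{proof}

\subsection{A Volume Bound}\label{app:volume}

Let $T_q(x)$ be the total time that the trajectory of $x$ spends in $N_q$. Set
\[
 b_q:=\lambda_1(q)+\tfrac34\lambda_2(q),\qquad
 A(x):=\exp\Big(\sum_{q\text{ junction}}b_qT_q(x)\Big).
\]
The next result is in the spirit of the volume lemma of Bowen and Ruelle \cite{BR75} and
of the finite volume theorem for stable manifolds of Harvey and Lawson \cite{HL01}.

\begin{lemma}\label{lmm:volume}
We have $\int_\Omega A\lsim1$. For all passes $s$ and all $u\geq0$,
\[
 \int_\Omega A(x)\ind\{T_s(x)\geq u\}\,dx\lsim e^{-\lambda_V(s)u}.
\]
\end{lemma}
\begin{proof}
Let $\mathfrak F_V$ consist of $A$ and all functions $Ae^{\lambda_V(s)u}\ind\{T_s\geq u\}$.
Call a Borel set $D$ \emph{$\epsilon$-flat} over a subspace $E$ if
$|\pi_{E^\perp}(x-x')|\leq\epsilon|\pi_E(x-x')|$ for all $x,x'\in D$. For $\epsilon\leq1$,
the Hausdorff measure $\mc H^{\dim E}$ on $D$ is comparable to Lebesgue measure on
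$\pi_ED$. Call a pair $(y,E)$ with $y\in\Omega$ \emph{good} if there are
$\epsilon\in(0,1]$ and $C$ such that
\[
 \int_D\Phi\,d\mc H^{\dim E}\leq C
\]
for all $V\in\mc V$ with $\|V-\nabla f_0\|_{C^1}\leq\epsilon$, all
$\Phi\in\mathfrak F_V$, and all $D\subset\Omega\cap B(y,\epsilon)$ that are
$\epsilon$-flat over $E$. By compactness, it suffices to show that every $(y,\R^d)$ is
good. We have three rules.
\begin{enumerate}[label=(\alph*)]
\item Being good is an open condition on $(y,E)$. This is immediate from the definition.
\item If $E'\subset E$ and $(y,E')$ is good, so is $(y,E)$. Indeed, the slices of $D$ on
which $\pi_{E\cap E'^\perp}$ is constant are $\epsilon$-flat over $E'$, and Fubini's
theorem applies.
\item If $(\ph^0_ty,D\ph_t^0(y)E)$ is good for some $t>0$, so is $(y,E)$. Indeed,
$\ph_tx-\ph_tx'=D\ph^0_t(y)(x-x')+o(|x-x'|)$ uniformly as $\epsilon\to0$, so $\ph_tD$ is
as flat as required. Moreover, each $\Phi\in\mathfrak F_V$ fulfills
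$\Phi\leq e^{Ct}\Phi'\circ\ph_t$ for some $\Phi'\in\mathfrak F_V$.
\end{enumerate}
We show by induction over the critical points $q$, in order of decreasing $f_0(q)$:
\begin{equation}\label{eq:claim}
 (y,E)\text{ is good whenever }y\in\Omega\cap W^s(q)\text{ and }E+T_yW^s(q)=\R^d .
\end{equation}
By (b), we may assume that the sum is direct. By \ref{F2}, (a), and (c), it then suffices
to show that $(q,E_q^+)$ is good. So let $D\subset B(q,\epsilon)$ be $1$-flat over
$E_q^+$. This means that its differences lie in $\mathsf C_q$.

\textbf{Modes.} On $N_q$, we have $\Phi\leq1$, and $D$ has at most one point.

\textbf{Passes.} For small $\epsilon$, trajectories from $D$ begin with a long stay. By
Lemma~\ref{lmm:global}~\ref{global:exit}, we have $A\lsim1$ on $D$ and $T_s\lsim1$ for
all other passes $s$. Also, $D\cap\{T_q\geq u\}\subset G_q(u-C)$. By
Lemma~\ref{lmm:pass}, this set has length $\lsim e^{-\lambda_V(q)u}$.

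\textbf{Junctions.} By Lemma~\ref{lmm:cone}, at most one point of $D$ never leaves $N_q$.
Let $D_j$ be the set of points of $D$ whose first stay ends at a time in $[j,j+1)$. Given
$j_0$, these sets are empty for $j<j_0$ if $\epsilon$ is small. By Lemma~\ref{lmm:cone},
$\ph_jD_j$ is $1$-flat over $E_q^+$.

Extend $D$ to a $1$-Lipschitz graph over $E_q^+$. Along a trajectory from $D_j$, a tangent
plane of this graph remains in $\mathsf C_q$ up to time $j$. The projections $w^+$ of its
vectors solve a linear equation whose matrix differs from $H_q|_{E_q^+}$ by at most
$\sqrt2\vartheta$. Its trace is at least
$\lambda_1(q)+\lambda_2(q)-g/8\geq b_q+g/8$. On $D_j$, we have
$\Phi=e^{b_qj}\Phi\circ\ph_j$. With $k:=\dim E_q^+$, Liouville's formula and the area
formula give
\[
 \int_{D_j}\Phi\,d\mc H^k\lsim e^{-gj/8}\int_{\ph_jD_j}\Phi\,d\mc H^k .
\]
It remains to bound the last integral uniformly in $j\geq j_0$.

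The points of $\ph_jD_j$ reach $\partial N_q$ within unit time, so their distance to $q$
is at least some $c_2>0$. As $j\to\infty$ and $V\to\nabla f_0$ in $C^1$, they accumulate
only on the compact set
\[
 \mc A:=\{y:|y-q|\geq c_2,\ \ph^0_{-t}y\in N_q\text{ for all }t\geq0\}\subset W^u(q).
\]
The trajectory of $y\in\mc A$ converges to a critical point with a larger value of $f_0$.
By the Morse--Smale condition and the induction hypothesis, $(y,T_yW^u(q))$ is good, with
some parameter $\epsilon_y$.

Suppose that $j\to\infty$, $V\to\nabla f_0$, and two distinct points of $\ph_jD_j$ tend to
$y$, with normalized differences tending to $w$. Going back a fixed time $t$ and using the
growth inside the cone, we obtain $|D\ph^0_{-t}(y)w|\leq\sqrt2e^{-gt/2}$. So
$w\in T_yW^u(q)$ by \ref{F1}. Consequently, there is $r_y\leq\epsilon_y$ such that
$\ph_jD_j\cap B(y,r_y)$ is $\epsilon_y$-flat over $T_yW^u(q)$ for all large $j$, all $V$
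close to $\nabla f_0$, and all $D$. Finitely many balls $B(y,r_y)$ cover $\mc A$. For
large $j_0$ and small $\epsilon$, they also cover $\ph_jD_j$. The integral over each piece
is bounded, which completes the induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:sens}}\label{app:sens}

By Lemma~\ref{lmm:volume}, almost every trajectory spends a finite time at passes and
junctions. By Lemma~\ref{lmm:global}~\ref{global:time}, it enters the ball of a mode. This
proves the first claim.

\textbf{Itineraries.} Fix a mode $m$, and write $\xi:=\xi_{m,x}$ and $v(t):=V(\ph_tx)$. In
\eqref{eq:omega}, only points with $\nabla\chi_m(\ph_Tx)\neq0$ contribute, and we consider
only these. At time $T$, they are in none of the balls $N_q$, and they have not yet
entered the ball of a mode. Set
\[
 S:=\sum_{q\text{ junction}}T_q,\qquad A_*:=Ae^{-gS/8}\geq1 .
\]
Let $\sigma$ be the starting time of the first long stay at a pass before $T$, and set
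$\sigma:=T$ if there is none. By Lemma~\ref{lmm:global}~\ref{global:time}, all but a
bounded part of $[0,\sigma]$ is spent at junctions. In particular, $S\geq\sigma-C$.

For $t\leq\sigma$, let $J_1$ and $J_2$ be the largest factors by which
$D\ph_{\sigma-t}(\ph_tx)$ multiplies lengths and two-dimensional areas. At a junction $q$,
lengths grow at a rate of at most $\lambda_1(q)+\vartheta$, and areas at a rate of at most
$\lambda_1(q)+\lambda_2(q)+2\vartheta$. The first rate and the mean of both rates are at
most $b_q-g/8$. Thus,
\begin{equation}\label{eq:J}
 J_1\lsim A_*,\qquad\sqrt{J_1J_2}\lsim A_* .
\end{equation}
The points without a long stay therefore contribute
$\lsim T\int_\Omega A_*\ind\{S\geq T-C\}\lsim Te^{-gT/8}=o(1)$ to $\omega_{V,T}$.

For all other points, Lemma~\ref{lmm:global}~\ref{global:exit} shows that the long stay is
at a separating pass $s$ and ends in $[T-C,T]$. Fix $s$, and let $\mc X_j$ be the set of
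these points with $\sigma\in(j-1,j]$, for $j=0,\dots,T$. On $\mc X_j$, we have
$T_s\geq T-j-C$ and $S\geq j-C$. By Lemma~\ref{lmm:volume},
\begin{equation}\label{eq:Xj}
 \vol(\mc X_j)\leq\int_{\mc X_j}A_*\lsim e^{-gj/8}e^{-\lambda(T-j)}.
\end{equation}
We now bound
\[
 w_{ij}(r):=\int_{\mc X_j}|\xi(i)|\,\ind\{|v(i)|\leq r\}\,dx .
\]

\textbf{Times $i\geq j$.} By Lemma~\ref{lmm:pass}, $|\xi(i)|\lsim e^{\lambda(T-i)}$ and
$|v(i)|\gsim e^{-\mu(i-j)}|\ph_\sigma x-s_V|$. If $j\geq1$, then
$\ph_\sigma x\in\partial N_s$, so the integrand vanishes unless $re^{\mu(i-j)}\gsim1$. If
$j=0$, it vanishes outside $G_s(T-C)\cap B(s_V,Cre^{\mu i})$. By \eqref{eq:Xj} and
\eqref{eq:slab}, we get in both cases
\begin{equation}\label{eq:late}
 w_{ij}(r)\lsim e^{-gj/8}e^{-\lambda(i-j)}\min\big(1,re^{\mu(i-j)}\big).
\end{equation}

\textbf{Times $i<j$.} Here we use that a displacement along the flow hardly matters. The
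product $\xi(t)\cdot v(t)$ is constant in $t$, and its value at $t=T$ is bounded. Let $e$
be a unit vector. Write $D\ph_{\sigma-i}(\ph_ix)e=\alpha v(\sigma)+e^\perp$ with $e^\perp$
orthogonal to $v(\sigma)$. The linearized flow maps $v(i)$ to $v(\sigma)$, and
$|v(\sigma)|\gsim1$. Comparing the parallelogram spanned by $e$ and $v(i)$ with its image
gives $|e^\perp|\lsim J_2|v(i)|$. Also, $|e^\perp|+|\alpha|\lsim J_1$. Hence, by
\eqref{eq:J},
\[
 |\xi(i)\cdot e|\leq|\xi(\sigma)||e^\perp|+C|\alpha|
 \lsim A_*\big(e^{\lambda(T-j)}|v(i)|^{1/2}+1\big).
\]
Together with \eqref{eq:Xj}, this yields
\begin{equation}\label{eq:early}
 w_{ij}(r)\lsim e^{-gj/8}\big(r^{1/2}+e^{-\lambda(T-j)}\big).
\end{equation}

\textbf{Part \ref{sens:slow}.} We may assume $r\lsim1$. The sum of \eqref{eq:early} over
$i<j\leq T$ is $\lsim r^{1/2}+o(1)$. As $\lambda\geq\gamma_V\mu$ and
$c\leq\gamma_V\leq1/2$, the sum of \eqref{eq:late} is
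\[
 \lsim\sum_{t\geq0}e^{-\gamma_V\mu t}\min(1,re^{\mu t})\lsim r^{\gamma_V}.
\]

\textbf{Part \ref{sens:spread}.} By \eqref{eq:late} and \eqref{eq:early} with
$r=\|V\|_\infty$, the pairs with $\max(i,j)>k$ have total mass $\lsim e^{-ck}+o(1)$. For
$i,j\leq k$ and $x\in\mc X_j$, we have $|\xi(i)|\leq e^{Ck}e^{\lambda T}$, and $\ph_ix$
belongs to
\[
 Y:=\{y\in\Omega:\ph_ky\in G_s(T-2k-C)\}.
\]
Over a time of at most $k$, lengths and volumes are distorted by at most $e^{Ck}$. So
these pairs contribute at most $e^{Ck}e^{\lambda T}$ times Lebesgue measure on $Y$. By
\eqref{eq:slab}, they give mass at most $e^{Ck}h^{d-1}$ to each cube.

It remains to cover $Y$ by few cubes that do not depend on $V$. Let $\Gamma$ be the set of
starting points of all curves $z$ in $N_s$ of duration $C_2\log(1/h)$ with
$|\dot z-\nabla f(z)|\leq h$. Apply Lemma~\ref{lmm:cone} to the difference $w$ of two such
curves, with $|e|\leq2h$. If $\Delta(0)>16h/g$, then $\dot\Delta\geq g\Delta/4$
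throughout. This contradicts $\Delta\leq2\delta$ for large $C_2$. Hence,
$|w^+|\leq|w^-|+16h/g$ for all differences $w$ of points in $\Gamma$. As
$\dim E_s^-=d-1$, the set $\Gamma$ is covered by $Ch^{1-d}$ balls of radius $Ch$.

For large $T$, we have $G_s(T-2k-C)\subset\Gamma$. By Gr\"onwall's inequality,
$U(\nabla f,y,k)$ is then within $e^{Ck}h$ of $\Gamma$ for all $y\in Y$. The set of points
with this property depends only on $f,h,k$ and meets at most $e^{Ck}h^{1-d}$ grid cubes.
Let $\mc Q_k$ consist of these cubes, for all separating passes $s$. \qed

\subsection{Proof of Proposition~\ref{prp:ext}}\label{app:ext}

For a separating pass $s$, redefine $-\mu=-\mu_V(s)$ as the eigenvalue of $DV(s_V)$ close
to $\lambda_2(s)$. It is simple and Lipschitz in $DV(s_V)$. The previous definition of
$\mu$ entered Proposition~\ref{prp:sens} only through \eqref{eq:late}. So it suffices to
prove \eqref{eq:late} with the new value.

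Let $E^c:=\operatorname{span}(e_1,e_2)$ and
$\mathsf C^c:=\{w:|w-\pi_{E^c}w|\leq|\pi_{E^c}w|\}$. Decrease $g$ to at most
$(\lambda_2(s)-\lambda_3(s))/2$ for all such $s$. The proof of Lemma~\ref{lmm:cone},
applied to $H_s-\frac12(\lambda_2(s)+\lambda_3(s))I$, shows that $\mathsf C^c$ is forward
invariant in $N_s$. On this cone, $|w|$ is comparable to the norm of its coordinates along
the first two eigenvectors of $DV(s_V)$. By \eqref{eq:summable}, these coordinates evolve
with the matrix $\operatorname{diag}(\lambda,-\mu)$ up to an integrable perturbation.
Hence, during a time $t$ in $N_s$,
\begin{equation}\label{eq:slowcone}
 \text{lengths in $\mathsf C^c$ are multiplied by $\gsim e^{-\mu t}$, and areas of planes
 in $\mathsf C^c$ by $\gsim e^{(\lambda-\mu)t}$.}
\end{equation}

Let $\mc Y(u,t,r)$ be the set of points whose trajectory has a stay at $s$ of length at
least $u$ that comes within distance $r$ of $s_V$ during its first $t$ time units. We
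claim that Lemma~\ref{lmm:volume} extends to
\begin{equation}\label{eq:newvol}
 \int_{\mc Y(u,t,r)}A\lsim e^{-\lambda u}\,re^{\mu t}.
\end{equation}
For small $r$, the conditions $x\in\mc X_j$, $i\geq j$, and $|v(i)|\leq r$ imply
$x\in\mc Y(T-j-C,i-j+1,Cr)$. Since $A\gsim e^{gj/8}$ on $\mc X_j$, \eqref{eq:newvol} and
\eqref{eq:Xj} give \eqref{eq:late}.

To prove \eqref{eq:newvol}, add the functions
$Ae^{\lambda u}(re^{\mu t})^{-1}\ind_{\mc Y(u,t,r)}$ to $\mathfrak F_V$. In
\eqref{eq:claim}, require in addition that $E+T_yW^{ss}(q)=\R^d$ if $q$ is a separating
pass and $y\in W^{ss}(q)$. If $re^{\mu t}\gsim1$, a new function is dominated by an old
one. This covers all stays of bounded length, as they keep a distance $\gsim1$ from $s_V$.

Rule (c) persists for a fixed time shift $t'$. Indeed, for small $r$ the stay does not end
before $t'$, so $\ph_{t'}$ maps $\mc Y(u,t,r)$ into $\mc Y(\max(u-t',0),t,e^{Ct'}r)$. The
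steps at modes and at passes other than $s$ are unchanged. So is the step at junctions,
which now uses the additional transversality assumption. There remain two cases with
$y\in W^s(s)$.

If $y\notin W^{ss}(s)$, then by \ref{F3} and (c) we may assume that $y$ is close to $s$
and that $y-s$ lies in the interior of $\mathsf C^c$. Trajectories from points near $y$
begin with a long stay. By \eqref{eq:slowcone}, their distance to $s_V$ at time $t$ of
this stay is $\gsim e^{-\mu t}$. So the new functions are dominated by old ones near $y$.

If $y\in W^{ss}(s)$, then by \ref{F3} and (a)--(c) it suffices to show that $(s,E^c)$ is
good. Let $D$ be $1$-flat over $E^c$ and close to $s$, so that $A\lsim1$ on $D$ and all
stays at $s$ but the first have bounded length. For integers $0\leq i\leq t$, set
\[
 D_i:=\{z\in D\cap G_s(\max(u,i)):|\ph_iz-s_V|\leq Cr\}.
\]
For small $r$, these sets cover $D\cap\mc Y(u,t,r)$. The image $\ph_iD_i$ is $1$-flat over
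$E^c$. Its slices with constant $e_2$-coordinate have differences in $\mathsf C_s$. By
Lemma~\ref{lmm:pass}, its area is therefore $\lsim re^{-\lambda(u-i)}$. By
\eqref{eq:slowcone} and the area formula, $\mc H^2(D_i)\lsim re^{\mu i}e^{-\lambda u}$.
Summing over $i\leq t$ completes the proof. \qed

\end{document}
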